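\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathfrak D}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\hy}{\hat y}
\newcommand{\hdef}[1]{\textbf{#1}}

\begin{document}

\title[Local-acyclicity for punctured surfaces in all Lie types]{Local-acyclicity and upper cluster algebras for punctured surfaces in all Lie types}
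\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{upper cluster algebra, locally-acyclic, green-to-red sequence, higher Teichm\"uller theory}
\subjclass[2020]{Primary 13F60}

\begin{abstract}
Fock, Goncharov and Shen attach a cluster algebra to a simple algebraic group $G$ and a marked surface. We prove that, for every $G$ and every surface with at least two marked points, this cluster algebra with principal coefficients becomes locally-acyclic once one explicit polynomial in the coefficients is inverted. It is then equal to its upper cluster algebra. The polynomial is the product of the Weyl discriminants of the monodromies around the punctures. Closed surfaces are included. This confirms, for higher Teichm\"uller theory, a prediction of Mills, who proved the case of closed surfaces for $G=SL_2$.
\end{abstract}
\maketitle

\section{Introduction}

A cluster algebra $\A$ is generated by its cluster variables, while its upper cluster algebra $\U$ is an intersection of Laurent polynomial rings \cite{FZ1,BFZ}. Geometry usually produces $\U$ and combinatorics describes $\A$, so one wants to know when the inclusion $\A\subseteq\U$ is an equality. The main tool is Muller's notion of \emph{local-acyclicity} \cite{Mul1,Mul2}. It implies $\A=\U$, and it also gives finite generation and a description of the singularities. The answer can depend on the ground ring \cite{BMS}, and Mills built this freedom into the following conjecture.

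\begin{conj}[{\cite{Mills}}]\label{conj}
For a quiver $Q$ with $n$ vertices the following are equivalent.
\begin{enumerate}
\item $Q$ has a green-to-red sequence.
\item Over some nonempty open subset of $\spec\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$, the cluster algebra of $Q$ with principal coefficients equals its upper cluster algebra.
\item Over some such open subset, this cluster algebra is locally-acyclic.
\end{enumerate}
\end{conj}

The main evidence in \cite{Mills} comes from marked surfaces. Closed surfaces are the case where the open set matters. With trivial coefficients they are not locally-acyclic \cite[Section 10]{Mul1}, and Moon and Wong showed that $\A\ne\U$ for punctured tori \cite{MW}. Mills used an identity of Musiker, Schiffler and Williams \cite{MSW} to show that, with at least two punctures, they become locally-acyclic after a localization of the ground ring.

Cluster algebras from surfaces are the case $G=SL_2$ of a much larger family. For a simple group $G$ and a marked surface $\Sigma$, the moduli spaces of $G$-local systems on $\Sigma$ have cluster structures. These were constructed by Fock and Goncharov for $SL_n$ \cite{FG1} and by Goncharov and Shen in general \cite{GS2}. We write $Q_{G,\Sigma}$ for any quiver in the resulting mutation class. It is a valued quiver if $G$ is not simply laced, and it is usually mutation-infinite.

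Apart from a few special cases, $Q_{G,\Sigma}$ has a green-to-red sequence \cite{GS1,GS2}, so Conjecture~\ref{conj} predicts (2) and (3). For unpunctured discs these follow from work on double Bott--Samelson cells and braid varieties \cite{SW,CGGLSS,GLSBS,GLSB}. Ishibashi, Oya and Shen \cite{IOS} proved $\A=\U$ for unpunctured surfaces with at least two marked points, when $G$ is not of type $E_8$, $F_4$ or $G_2$. They point out that the absence of punctures is essential to their theorem.

The purpose of this paper is to treat punctured surfaces. To a puncture $p$ and a root $\alpha$ of $G$ we attach in Section~\ref{sec:punctures} a Laurent monomial $Y_p^\alpha$ in the coefficients. It is the value of $\alpha$ on the monodromy around $p$, so for $SL_n$ it is a ratio of two eigenvalues. Put
\[
\D=\prod_{p}\prod_{\alpha>0}\bigl(1-Y_p^\alpha\bigr),\qquad R=\Z[y_1^{\pm1},\dots,y_n^{\pm1}][\D^{-1}].
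\]
Punctures count as marked points. The usual degenerate surfaces are excluded, as listed in Section~\ref{sec:surfaces}.

\begin{theorem}\label{thm:main}
Let $G$ be a simple group of any type, and let $\Sigma$ be a marked surface, with or without boundary, that has at least two marked points. Then the cluster algebra $\A_R$ of $Q_{G,\Sigma}$ with principal coefficients over $R$ is locally-acyclic, and $\A_R=\U_R$.
\end{theorem}

\begin{corollary}
For such $G$ and $\Sigma$, the ring $\A_R=\U_R$ is finitely generated and locally a complete intersection, and $\A_R\otimes\Q$ is regular. Conditions (2) and (3) of Conjecture~\ref{conj} hold for $Q_{G,\Sigma}$ on the same open set $\{\D\neq0\}$. In particular the conjecture holds for all of these quivers for which \cite{GS1,GS2} provide a green-to-red sequence.
\end{corollary}
\begin{proof}
This follows from Theorem~\ref{thm:main} and from \cite[Theorems 4.2 and 7.7]{Mul1} applied to the acyclic charts.
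\end{proof}

We do not treat surfaces with exactly one marked point, and we make no claim about Conjecture~\ref{conj} for arbitrary quivers. For once-punctured closed surfaces the conclusion of Theorem~\ref{thm:main} already fails for $SL_2$ \cite{Lad,Mills}.

As in \cite{Mul1,Mills}, the proof cuts the surface along arcs. For $SL_2$ a cut freezes one variable, and two coprime variables give a cover. In higher rank a cut freezes one variable for each simple root, and pairs are no longer enough. We use a family of cuts indexed by $W\times W$, where $W$ is the Weyl group, with one factor for each end of the arc. An end on the boundary slides along a reduced word. An end at a puncture is moved by the Weyl group action of Goncharov and Shen, which generalizes the change of tagging used by Mills. In every case a $2\times2$ determinant identity holds. Together with the positivity of the Cartan matrix, it shows that at each point of $\spec\A_R$ some cut in the family is available. For an arc between two boundary segments, the variables involved are the generalized minors used in \cite{IOS}.

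Section~\ref{sec:background} recalls the results that we use. Section~\ref{sec:boundary} treats surfaces with boundary. Section~\ref{sec:closed} treats closed surfaces and finishes the proof of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Cluster algebras with coefficients}

We use seeds of geometric type with invertible frozen variables, in the notation of \cite{FZ4}. The \hdef{quiver} of a seed means its skew-symmetrizable exchange matrix $(b_{jk})$ on the mutable vertices. Each coefficient $y_k$ is a \hdef{frozen monomial}, that is, a Laurent monomial in the frozen variables, and
\[
\hy_k=y_k\prod_jx_j^{b_{jk}}.
\]
By the separation formula \cite[Corollary 6.3]{FZ4}, every cluster variable is a frozen monomial times $x^gF(\hy)$. Here $g$ and $F$ depend only on the quiver and the mutation sequence.

\begin{theorem}[\cite{CL,Nak}]\label{thm:sync}
Whether two mutation sequences produce the same cluster variable does not depend on the choice of coefficients.
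\end{theorem}

Our quivers are built by \hdef{amalgamation} \cite{FG2}. A \hdef{piece} is a skew-symmetrizable matrix with a distinguished set of side vertices. Entries between side vertices may be half-integers. Pieces are glued by identifying side vertices and adding entries. Gluing commutes with mutation at the other vertices.

\begin{lemma}\label{lem:piece}
Suppose that the quiver of a seed is glued from a piece $P$ and other pieces, where side vertices of $P$ may be identified with each other. Form the cluster pattern of $P$ with its side vertices frozen and distinct, keeping the coefficients $y_k$. Let $z$ be a cluster variable of this pattern, and let $x$ be the cluster variable of the original seed given by the same mutations. After the side variables are identified, $z/x$ is a monomial in them with nonnegative exponents. This monomial does not depend on the $y_k$.
\end{lemma}
\begin{proof}
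By \cite[Theorem 3.7]{FZ4}, $z$ and $x$ are obtained from the same expression by dividing by a tropical evaluation of the same $F$-polynomial. For $z$ the evaluation is made before the identification, and for $x$ after it. A minimum of sums is at least the sum of the minima.
\end{proof}

\subsection{Locally-acyclic cluster algebras}

Freezing some variables of a seed gives a smaller cluster algebra. If the remaining quiver is acyclic, then this algebra is the localization of both $\A$ and $\U$ at the newly frozen variables \cite{Mul1,Mul2}. The same then holds after a localization of the ground ring. A cluster algebra is \hdef{locally-acyclic} if such localizations cover its spectrum.

We check this with valuations, which may take values in any totally ordered abelian group.

\begin{definition}
A valuation $\nu$ of the ambient field is \hdef{admissible} if it is nonnegative on all cluster variables and zero on all frozen variables. It is \hdef{resolved} if there is a seed in which the variables with $\nu>0$ span an acyclic subquiver.
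\end{definition}

If we freeze variables with $\nu=0$, then $\nu$ stays admissible. If it is resolved for the freezing, then it is resolved for the original seed. In a locally-acyclic cluster algebra every admissible valuation is resolved.

\begin{lemma}\label{lem:criterion}
Take principal coefficients, a nonzero $\D\in\Z[y^{\pm1}]$, and $R=\Z[y^{\pm1}][\D^{-1}]$. If every admissible valuation with $\nu(\D)=0$ is resolved, then $\A_R$ is locally-acyclic and $\A_R=\U_R$.
\end{lemma}
\begin{proof}
Given a prime $\mathfrak p\subset\A_R$, choose a valuation ring of the ambient field that dominates $(\A_R)_{\mathfrak p}$. Its valuation is admissible, $\nu(\D)=0$, and a cluster variable lies in $\mathfrak p$ exactly when $\nu>0$ on it. So $\mathfrak p$ lies in an acyclic chart.

With principal coefficients $\U$ is a finite intersection of Laurent rings \cite{BFZ}, so $\U_R=\U[\D^{-1}]$. Hence $\A_R\subseteq\U_R$ becomes an equality on every chart of a cover, and is an equality.
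\end{proof}

\subsection{Quivers from groups and surfaces}\label{sec:surfaces}

Let $G$ be split, simple and simply connected, with Borel subgroup $B=HU$ and Weyl group $W$. Let $\alpha_i$ and $\omega_i$, for $i\in I$, be the simple roots and fundamental weights. Define integers $c_{ij}\geq0$ by
\[
\alpha_i=2\omega_i-\sum_{j\neq i}c_{ij}\omega_j .
\]
Let $w_0$ be the longest element of $W$, and let $\alpha_{i^*}=-w_0\alpha_i$. We write $\bar w\in G$ for the standard lift of $w$ and $\Delta_{u\omega_i,v\omega_i}$ for the generalized minors. If $us_i>u$ and $vs_i>v$, then \cite[Theorem 1.17]{FZ0} gives
\begin{equation}\label{eq:FZ}
\Delta_{u\omega_i,v\omega_i}\Delta_{us_i\omega_i,vs_i\omega_i}-\Delta_{us_i\omega_i,v\omega_i}\Delta_{u\omega_i,vs_i\omega_i}=\prod_{j\ne i}\Delta_{u\omega_j,v\omega_j}^{c_{ij}}.
\end{equation}

\begin{definition}
The \hdef{block} of a letter $i\in I$ has a left vertex $i^-$ and a right vertex $i^+$ of \hdef{level} $i$, and one vertex $j$ of each level $j\neq i$. Its nonzero entries are
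\[
b_{i^-i^+}=-b_{i^+i^-}=1,\qquad b_{j\,i^{\mp}}=\pm c_{ij}/2,\qquad b_{i^{\mp}j}=\mp c_{ji}/2 .
\]
The block of a barred letter $\bar\imath$ has the opposite entries. For a word $\bw$ in barred and unbarred letters, the \hdef{strip} $J(\bw)$ is obtained by gluing its blocks from left to right. Each prefix of $\bw$ determines a \hdef{slice}, which consists of one vertex of each level. The first and last slices are the sides of the strip.
\end{definition}

There are no nonzero entries between vertices that lie strictly on opposite sides of a slice. A strip rotated by a half turn is again a strip: the word is reversed, barred and unbarred letters are exchanged, and $i$ becomes $i^*$. A \hdef{shuffle} interchanges adjacent barred and unbarred letters. It does nothing to the matrix if their levels differ. Otherwise it is the mutation at the vertex between them.

A triangle is \hdef{presented} by choosing a corner, its apex, and a reduced word $\bi$ for $w_0$. Draw the apex on top. The piece of the triangle is $J(\bi)$, whose two sides lie on the edges at the apex, together with $|I|$ further side vertices on the base. Each base vertex $f$ is joined to the strip at a single letter $i$, with $b_{f\,i^\mp}=\pm1$ and $b_{i^\mp f}=\mp1$. A triangle drawn with its apex at the bottom gives a barred word.

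Marked surfaces are connected and oriented, with a marked point on every boundary component. We exclude spheres with at most two punctures, monogons with at most one puncture, the unpunctured digon and, for $G=SL_2$, the sphere with three punctures. Triangulations have no self-folded triangles. The quiver $Q_{G,\Sigma}$ is obtained by gluing the presented triangles of a triangulation and omitting the vertices on $\partial\Sigma$.

\begin{theorem}[\cite{BFZ,FG2,GS2,SW}]\label{thm:moves}
\leavevmode
\begin{enumerate}
\item Changing the presentation of a triangle, flipping the diagonal of a quadrilateral, and shuffling are all achieved by mutations at vertices that are not side vertices. In a shuffle, base vertices move with their letters. In particular the mutation class of $Q_{G,\Sigma}$ depends only on $G$ and $\Sigma$.
\item The shuffles of the words $\bi\bar\bj$, where $\bi$ and $\bj$ are reduced words for $w_0$, give seeds of one cluster pattern. Suppose that the unbarred and barred letters of a prefix have products $u$ and $v$ in $W$. Then the variable of level $i$ on its slice depends only on $(u\omega_i,v\omega_i)$. Likewise, in a triangle with a fixed apex it depends only on $u\omega_i$.
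\end{enumerate}
\end{theorem}

The pattern in (2) is that of the double Bruhat cell $G^{w_0,w_0}$. By Theorem~\ref{thm:sync}, statement (2) holds for all coefficients.

\begin{theorem}[\cite{CGGLSS,GLSB}]\label{thm:disc}
Let $\bw$ be an unbarred word. A cluster algebra whose quiver is $J(\bw)$ with both sides omitted is locally-acyclic.
\end{theorem}

This is the quiver of a double Bott--Samelson cell, which is a braid variety; see \cite[Theorem 7.13]{CGGLSS}. These quivers are sink-recurrent \cite[Section 4]{GLSB}, so the conclusion holds for all coefficients \cite[Proposition 5.5]{GLSBS}.

\subsection{Flags}

A \hdef{flag} is a point of $G/B$ and a \hdef{decorated flag} is a point of $G/U$. The torus $H$ rescales decorations. Let $\chi_i=\Delta_{\omega_i,s_i\omega_i}|_U$, which is an additive character of $U$. For an occurrence of the letter $i$ in a strip or triangle, put
\begin{equation}\label{eq:a}
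a=\frac{\Pi}{x_{i^-}x_{i^+}},\qquad \Pi=x_f\prod_{j\neq i}x_j^{c_{ij}}.
\end{equation}
Here the $x_j$ are the variables of its block. The factor $x_f$ is present only if a base vertex $f$ is joined to this letter and has not been omitted.

\begin{theorem}[\cite{GS2}]\label{thm:flags}
Take a polygon divided into presented triangles, with generic decorated flags at its corners. Each vertex $k$ has an $A$-coordinate $\tilde x_k$, with the following properties.
\begin{enumerate}
\item The $\tilde x_k$ are birational coordinates on configurations of decorated flags. They are homogeneous under rescaling, and they transform as cluster variables under flips and changes of presentation. For $k$ not on the boundary, the monomials $X_k=\prod_j\tilde x_j^{b_{jk}}$ are birational coordinates on configurations of flags.
\item In a triangle with apex $gU$, the two other corners determine a decorated flag $g_lU$ for each slice $l$, the first and last being these corners. The coordinate of level $i$ on slice $l$ is $\pm\Delta_{w_0\omega_i,\omega_i}(g_l^{-1}g)$.
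\item Write $g^{-1}g_lB=n_l\bar w_0B$ with $n_l\in U$. Across a letter $i$, the value $\chi_j(n_l)$ is unchanged for $j\ne i$, and $\chi_i(n_l)$ has increment $t=\pm a(\tilde x)$. If $k$ lies between two consecutive letters $i$ around a common apex, with increments $t_{k-1}$ and $t_k$, then $X_k=t_k/t_{k-1}$.
\end{enumerate}
On a marked surface, the same construction gives cluster coordinates $\tilde x_k$ on the space of decorated twisted $G$-local systems, and cluster Poisson coordinates $X_k$ on the space of framed local systems for the adjoint group.
\end{theorem}

\subsection{Punctures}\label{sec:punctures}

Let $\Sigma$ have at least two marked points and let $p$ be a puncture. There is a triangulation with no loop at $p$. Present every triangle at $p$ with apex $p$. Their strips then form a cyclic strip, which we call a \hdef{fan} at $p$.

Rescaling the decoration at $p$ defines a grading $\deg_p$, with values in the weight lattice, of the cluster pattern with trivial coefficients. A vertex of level $i$ in a fan at $p$ has degree $\omega_i$, and all other vertices of that seed have degree $0$. Let $d_k=(\alpha_i,\alpha_i)/2$ for a vertex $k$ of level $i$, so that $d_jb_{jk}=-d_kb_{kj}$. For $\alpha$ in the root lattice define
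\begin{equation}\label{eq:Y}
Y_p^\alpha=\prod_k\hy_k^{\,(\alpha,\,\deg_px_k)/d_k}.
\end{equation}
The exchange relations are homogeneous, so the vector of exponents lies in the kernel of $(b_{jk})$. Hence no cluster variable occurs in $Y_p^\alpha$, and the mutation rule for the $\hy_k$ shows that it does not depend on the seed. In a fan at $p$, $Y_p^{\alpha_i}$ is the product of the $\hy_k$ of level $i$.

For $G=SL_2$ and principal coefficients at a triangulation, $Y_p^\alpha$ is the product of the $y_\tau$ over the ends of arcs $\tau$ at $p$. So $1-Y_p^\alpha$ is the binomial that appears in \cite{Mills}.

Number the vertices of level $i$ in a fan by $k\in\Z/m$. Let $a_k=\Pi_k/(x_kx_{k+1})$ be the expression \eqref{eq:a} for the letter between $k$ and $k+1$. The definition of the blocks gives $\hy_k=y_ka_k/a_{k-1}$.

\begin{theorem}[{\cite[Section 7]{GS1}, \cite{IIO}, \cite[Section 10.3]{GS2}}]\label{thm:cycle}
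Let a seed have vertices $k\in\Z/m$, with $m\geq2$, such that $\hy_k=y_ka_k/a_{k-1}$ and $a_k=\Pi_k/(x_kx_{k+1})$. Here the $\Pi_k$ are monomials in the other cluster variables, with no factor common to all of them. Then a sequence of mutations at these vertices, followed by a permutation, preserves the quiver and replaces $x_k$ by
\begin{equation}\label{eq:cycle}
x_k'=(\text{frozen monomial})\cdot x_ka_kF_k,
\end{equation}
where
\[
F_k=1+\hy_{k+1}+\hy_{k+1}\hy_{k+2}+\dots+\hy_{k+1}\cdots\hy_{k+m-1}.
\]
For level $i$ of a fan at $p$, this transformation acts on framed local systems by changing only the invariant flag at $p$, by the reflection $s_i$.
\end{theorem}

We call this transformation the \hdef{reflection} at level $i$. The variable $x_k'$ belongs to the highest root of the oriented path obtained by deleting $k$ from the cycle. With trivial coefficients, \eqref{eq:cycle} reads $x_k'=x_k\sum_la_l$.

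We check the hypothesis on common factors for a fan. If $c_{ij}\neq0$, then every reduced word for $w_0$ contains $iji$ or $jij$ as a subsequence. A fan contains two such words, so no vertex of level $j$ lies in the blocks of all letters $i$. No base variable is a common factor if the fan has at least three triangles, or if one triangle has its base omitted, or if $i$ occurs twice in one triangle. We use only such fans.

\section{Surfaces with boundary}\label{sec:boundary}

\subsection{A minimum principle}

The following lemma takes the place of coprime pairs of cluster variables.

\begin{lemma}\label{lem:min}
For $i\in I$ and $u,v\in W$, let $m_i(u,v)\geq0$ be elements of a totally ordered abelian group, with $m_i(u,v)$ depending only on $(u\omega_i,v\omega_i)$. Suppose that for all $i,u,v$,
\begin{equation}\label{eq:ineq}
\min\bigl\{m_i(u,v)+m_i(us_i,vs_i),\ m_i(us_i,v)+m_i(u,vs_i)\bigr\}\leq\sum_{j\neq i}c_{ij}m_j(u,v).
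\end{equation}
Then there is a pair $(u,v)$ with $m_i(u,v)=0$ for all $i$.
\end{lemma}
\begin{proof}
Choose $(u,v)$ to minimize $\sum_im_i(u,v)$, and write $m_i=m_i(u,v)$. Multiplying $u$ or $v$ by $s_i$ on the right changes only the $i$th term of the sum. So each of the four values on the left of \eqref{eq:ineq} is at least $m_i$, and
\[
2m_i\leq\sum_{j\ne i}c_{ij}m_j.
\]
The homomorphism on the weight lattice given by $\omega_i\mapsto m_i$ is therefore nonpositive on every simple root. The sum of the positive roots is $2\sum_i\omega_i$, so $\sum_im_i\leq0$.
\end{proof}

Condition \eqref{eq:ineq} is unchanged by $u\mapsto us_i$ and by $v\mapsto vs_i$. When checking it we may assume that $us_i>u$ and $vs_i>v$.

\subsection{Surfaces with ears}

Our cuts pass through the interiors of triangles, so the induction needs a larger class of quivers.

\begin{definition}
A \hdef{surface with ears} is a marked surface with a word $\bw_e$, possibly empty, for each boundary segment $e$. Its quiver is obtained from a presented triangulation by gluing the left side of the \hdef{ear} $J(\bw_e)$ to $e$ and omitting its right side.
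\end{definition}

Empty words give $Q_{G,\Sigma}$. By Theorem~\ref{thm:moves} the mutation class does not depend on the triangulation. The gradings $\deg_p$ extend by zero to the ears, so $Y_p^\alpha$ is still defined by \eqref{eq:Y}.

Every entry in the block of the last letter of an ear involves an omitted vertex. So a bar on the last letter can be removed without changing the quiver. Since any barred letter can be moved past the unbarred letters by shuffles, all bars can be removed up to mutation.

\begin{lemma}\label{lem:absorb}
Let $t$ be a triangle with a boundary segment $e$ as a side, and let $D$ be the opposite corner. Mutations away from the other two sides of $t$ turn the union of $t$ and the ear at $e$ into a strip $J(\bu\bi)$ with apex $D$, whose sides are these two sides. Here $\bu$ is unbarred and $\bi$ is any reduced word for $w_0$. If $D$ is a puncture $p$, then the vertices of level $j$ in this strip have $\deg_p=\omega_j$.
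\end{lemma}
\begin{proof}
Let the ear be $J(\bu)$ with $\bu$ unbarred. Draw $e$ vertically with $t$ on its left, and present $t$ with its apex at the lower end of $e$. The union is then $J(\bar\bj\bu)$, with base vertices on the letters of $\bar\bj$, and $D$ is its upper left corner. Shuffle it to $J(\bu\bar\bj)$. The letters $\bar\bj$ now form a triangle whose right side is omitted. Present this triangle with apex $D$ and word $\bi$. Its base is the omitted side, and the result is $J(\bu\bi)$.

In $J(\bar\bj\bu)$, the degree of the vertex of level $j$ on a slice depends only on $j$ and on the number of barred letters before the slice. A shuffle exchanges two variables whose degrees have the same sum as those of their left and right neighbours, so it preserves this rule. Hence the new copy of $J(\bu)$ has the degrees of the left side of $t$, and the new triangle has the degrees of $t$.
\end{proof}

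\subsection{Cutting}

In this subsection we fix a seed, with arbitrary coefficients, whose quiver is that of a surface $\Sigma$ with ears. We call a valuation \hdef{regular} if it is admissible and $\nu(1-Y_p^\alpha)=0$ for all punctures $p$ and all roots $\alpha$.

\begin{lemma}\label{lem:puncture}
Suppose that $\Sigma$ has a boundary segment $e$ and a puncture $p$, and let $\nu$ be regular. Then in some seed one can freeze variables with $\nu=0$ so as to obtain a surface $\Sigma'$ with ears for which $\nu$ is regular. Topologically $\Sigma'$ is $\Sigma$ cut along an arc from $e$ to $p$, and it has at least two boundary segments.
\end{lemma}
\begin{proof}
Choose a triangulation with no loop at $p$ that contains a triangle $t$ with base $e$ and apex $p$. One can take two arcs at $p$, or three if $\Sigma$ is a twice-punctured monogon. Apply Lemma~\ref{lem:absorb} to $t$. For each reduced word $\bi$ for $w_0$ we get a seed $S_\bi$ with a fan at $p$ that contains $J(\bu\bi)$. Let $x_j(u)$ be the variable of level $j$ on the slice of $J(\bi)$ after a prefix with product $u$. By Theorem~\ref{thm:moves} it depends only on $u\omega_j$.

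\emph{The family of cuts.} First take trivial coefficients. Let $P_i=\sum_ka_k$, summed over the letters $i$ of the fan. It has $\deg_pP_i=-\alpha_i$. It does not depend on $\bi$, because the terms from $J(\bi)$ telescope by Theorem~\ref{thm:flags}(3). Write $P^\beta=\prod_iP_i^{n_i}$ for $\beta=\sum_in_i\alpha_i$. For $w\in W$ and $f$ homogeneous of degree $\lambda$, set
\[
r_w(f)=f\,P^{\lambda-w\lambda}.
\]
This has degree $w\lambda$, so $r_wr_{w'}=r_{ww'}$, and the $r_w$ are automorphisms of the ambient field.

By Theorem~\ref{thm:cycle}, the reflection at level $i$ takes $S_\bi$ to $r_{s_i}(S_\bi)$. It therefore takes $r_w(S_\bi)$ to $r_{ws_i}(S_\bi)$. So all the $r_w(S_\bi)$ are seeds of our pattern, with the same quiver as $S_\bi$. The cluster variable
\[
x_j(u,w)=r_w(x_j(u))=x_j(u)P^{\omega_j-w\omega_j}
\]
depends only on $(u\omega_j,w\omega_j)$. By Theorem~\ref{thm:sync} the same is true of the corresponding variables for the given coefficients, to which we now return. Put $m_j(u,w)=\nu(x_j(u,w))\geq0$.

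\emph{The determinant.} Fix $i,u,w$ with $us_i>u$. Choose $\bi$ to begin with a reduced word for $u$ followed by $i$. Let this letter $i$ lie between the vertices $k$ and $k+1$. In the seed $r_w(S_\bi)$ and its reflection at level $i$ we have
\begin{gather*}
x_k=x_i(u,w),\qquad x_{k+1}=x_i(us_i,w),\qquad \Pi_k=\prod_{j\ne i}x_j(u,w)^{c_{ij}},\\
x_k'=x_i(u,ws_i),\qquad x_{k+1}'=x_i(us_i,ws_i).
\end{gather*}
By \eqref{eq:cycle}, up to frozen monomials,
\[
x_k'x_{k+1}=\Pi_kF_k,\qquad x_kx_{k+1}'=\Pi_k\,\hy_{k+1}F_{k+1}.
\]
In this seed the vertices of level $j$ in the fan have degree $w\omega_j$, and all others have degree $0$. So \eqref{eq:Y} gives
\[
F_k-\hy_{k+1}F_{k+1}=1-\prod_{l\in\Z/m}\hy_l=1-Y_p^{w\alpha_i}.
\]
The right side has valuation $0$, so one of the two terms on the left has valuation at most $0$. This is \eqref{eq:ineq}.

\emph{The cut.} By Lemma~\ref{lem:min} there is a pair $(u,w)$ with all $m_j(u,w)=0$. Write $\bi=\bi'\bi''$ with $\bi'$ a reduced word for $u$. In $r_w(S_\bi)$, freeze the slice after $\bi'$. What remains is the quiver of $\Sigma'=\Sigma\setminus t$, with the ears $J(\bu\bi')$ and the half turn of $J(\bi'')$ on its two new boundary segments.

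Let $q\neq p$ be a puncture. All vertices of $J(\bu\bi)$ have $\deg_q=0$. The terms of $P_i$ all have the same degree, so $\deg_qP_i=0$. Hence the degrees $\deg_q$ in $r_w(S_\bi)$ are those of $S_\bi$, and they vanish on the frozen slice. So $Y_q^\alpha$ is the same element for $\Sigma'$ as for $\Sigma$, and $\nu$ is regular for $\Sigma'$.
\end{proof}

\begin{lemma}\label{lem:band}
Suppose that $\Sigma$ is unpunctured, has at least two boundary segments, and is not a disc. Let $\nu$ be admissible. Then in some seed one can freeze variables with $\nu=0$ so as to obtain either a strip with both sides omitted, or a surface $\Sigma'$ with ears. In the second case $\Sigma'$ is topologically $\Sigma$ cut along a nonseparating arc, and it has as many boundary segments as $\Sigma$.
\end{lemma}
\begin{proof}
There is a nonseparating simple arc joining two different boundary segments $e$ and $e'$. Indeed, take them on different boundary components if possible; otherwise $\Sigma$ has positive genus. Thicken the arc to a quadrilateral with bottom $e$ and top $e'$. Extend it and one of its diagonals to a triangulation.

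By Lemma~\ref{lem:absorb}, the quadrilateral and its two ears become a strip $J(\bu\,\bi\,\bar\bj\,\bar\bv)$. Let $z_i(u,v)$ be the slice variables of Theorem~\ref{thm:moves}(2) for the piece $J(\bi\bar\bj)$. By Lemma~\ref{lem:piece}, $m_i(u,v)=\nu(z_i(u,v))\geq0$.

Suppose that $us_i>u$ and $vs_i>v$. Take a shuffle of reduced words in which a prefix with products $u,v$ is followed by $i\,\bar\imath$. The exchange relation at the vertex between these two letters is
\[
z_i(us_i,v)\,z_i(u,vs_i)=p^+z_i(u,v)\,z_i(us_i,vs_i)+p^-\prod_{j\neq i}z_j(u,v)^{c_{ij}},
\]
where $p^\pm$ are frozen monomials. This implies \eqref{eq:ineq}. By Lemmas~\ref{lem:min} and~\ref{lem:piece}, some seed has a slice on which all cluster variables have $\nu=0$.

Freeze this slice. The two halves of the strip become ears on the two lateral sides of the quadrilateral, and $\Sigma'$ is the complement of the quadrilateral. If the lateral sides are the same arc, then the halves join into one strip with both sides omitted.
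\end{proof}

\begin{theorem}\label{thm:boundary}
Let $\Sigma$ be a surface with ears that has nonempty boundary and at least two marked points. For any coefficients, every regular valuation is resolved.
\end{theorem}
\begin{proof}
For a strip with both sides omitted we can remove all bars as above. So every admissible valuation for it is resolved, by Theorem~\ref{thm:disc}.

Suppose that $\Sigma$ is an unpunctured disc. Triangulate it by the diagonals from one corner $D$, and apply Lemma~\ref{lem:absorb} to each triangle and its side opposite to $D$. Together with the ears on the two segments at $D$, we obtain a single strip with both sides omitted.

In all other cases Lemma~\ref{lem:puncture} or Lemma~\ref{lem:band} applies. Each cut preserves the hypotheses and raises the Euler characteristic of the surface, with its punctures removed, by one. The theorem follows by induction.
\end{proof}

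\section{Closed surfaces and the proof of Theorem~\ref{thm:main}}\label{sec:closed}

Let $\Sigma$ be closed with at least two punctures, and take principal coefficients. The first cut must now join two punctures $p$ and $q$. There may be no triangulation with a fan at both, so we compare the two Weyl group actions through flags.

Fix an admissible valuation $\nu$ and extend it to an algebraic closure $K$ of the ambient field. Its value group is then divisible. A \hdef{triangulated seed} is a seed together with an identification of its quiver with that of a presented triangulation. Its $\hy_k$ are algebraically independent, so they are the coordinates $X_k$ of a generic framed local system over $K$. Lift the triangulation to the universal cover of the punctured surface. The framing gives a flag $B_v$ at each ideal vertex $v$ of the lifted triangulation.

\begin{definition}
A \hdef{realization} of a triangulated seed is a choice of a decorated flag $A_v$ over each $B_v$ such that every $A$-coordinate of the lifted triangulation has the same valuation as the cluster variable below it.
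\end{definition}

We do not require the decorations to be invariant under the monodromy.

\begin{lemma}\label{lem:realize}
Every triangulated seed has a realization. It remains a realization after flips and changes of presentation.
\end{lemma}
\begin{proof}
Take a polygon with $N\geq3$ corners made of lifted triangles. Choose any decorations at its corners, and let $\delta_j=\nu(x_j)-\nu(\tilde x_j)$. For each vertex $k$ not on its boundary we have $X_k=\hy_k$ and $\nu(y_k)=0$, so
\[
\sum_jb_{jk}\delta_j=0 .
\]
These equations are independent, because the $X_k$ are algebraically independent. So their space of rational solutions has dimension $N|I|$, the number of boundary vertices. Rescaling the decorations by $H^N$ produces solutions. It produces all of them, since $H^N$ has dimension $N|I|$ and acts on configurations with finite generic stabilizer.

We can therefore rescale so that $\delta=0$, and the valuations of the required rescalings are unique. By this uniqueness, decorations that work for one polygon extend to any larger polygon. Exhausting the cover gives a realization.

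A flip or a change of presentation is a sequence of mutations inside a quadrilateral or triangle $P$. For its new variables, the monomials of Lemma~\ref{lem:piece} equal $1$. Indeed, they do not depend on the coefficients, and for trivial coefficients this is the last statement of Theorem~\ref{thm:flags}. So a new cluster variable is a frozen monomial times $x^gF(\hy)$, with $g$ and $F$ computed in $P$. The new $A$-coordinate on any lift of $P$ is $\tilde x^gF(X)$, which has the same valuation. The framed local system is unchanged.
\end{proof}

For $v$ over a puncture $p$, let $M_v$ be the monodromy around $v$. It fixes $B_v$, so $\alpha(M_v)$ is defined for every root $\alpha$. Pass to a fan at $p$, and number the vertices of level $i$ around $v$ by $k\in\Z$. We orient the monodromy so that it shifts $k$ to $k+m$. It multiplies the increments in Theorem~\ref{thm:flags}(3) by $\alpha_i(M_v)$, so
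\[
\alpha_i(M_v)=t_{k+m}/t_k=\hy_{k+1}\cdots\hy_{k+m}.
\]
Hence for all roots $\alpha$,
\begin{equation}\label{eq:monodromy}
\alpha(M_v)=Y_p^\alpha,
\end{equation}
where the right side is computed from the grading of the given triangulated seed.

Suppose that $\nu(1-\alpha(M_v))=0$ for all $v$ and all roots $\alpha$. This condition does not depend on the choice of invariant flags. It implies that $M_v$ is regular semisimple. So each $A_v$ has a unique representative $g_v\in G(K)$ such that $g_v^{-1}M_vg_v$ lies in the maximal torus.

\begin{lemma}\label{lem:reflect}
Under this hypothesis, let $(g_vU)$ realize a triangulated seed with a fan at $p$. Then its reflection at level $i$ is realized by $g_v\bar s_iU$ for $v$ over $p$, and by $g_vU$ for all other $v$.
\end{lemma}
\begin{proof}
The underlying flags are correct by Theorem~\ref{thm:cycle}. By Theorem~\ref{thm:flags}(2), the only $A$-coordinates that change are those of level $i$ around the lifts of $p$. Fix such a lift $v$, and translate so that $g_v=1$. Let $n_k\bar w_0B$ be the flag of a slice through the $k$th vertex of level $i$. Its old and new $A$-coordinates satisfy
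\[
\tilde x_k'/\tilde x_k=\pm\Delta_{\omega_i,s_i\omega_i}(n_k^{-1})=\pm\chi_i(n_k).
\]
Put $Y=\alpha_i(M_v)$. Since $M_v$ lies in the torus, $n_{k+m}=M_vn_kM_v^{-1}$, and so $\chi_i(n_{k+m})=Y\chi_i(n_k)$. By Theorem~\ref{thm:flags}(3),
\[
(Y-1)\chi_i(n_k)=t_k+t_{k+1}+\dots+t_{k+m-1}=t_kF_k=\pm a_k(\tilde x)F_k .
\]
Therefore $\tilde x_k'=\pm\tilde x_k\,a_k(\tilde x)F_k/(1-Y)$. Since $\nu(1-Y)=0$, comparison with \eqref{eq:cycle} gives $\nu(\tilde x_k')=\nu(x_k')$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $\Sigma$ be closed with at least two punctures. With principal coefficients, every admissible valuation such that $\nu(1-Y_p^\alpha)=0$ for all $p$ and $\alpha$ is resolved.
\end{theorem}
\begin{proof}
By \eqref{eq:monodromy}, the hypothesis of Lemma~\ref{lem:reflect} holds. At each puncture and for each level there is a fan to which Theorem~\ref{thm:cycle} applies. To get one, triangulate the surface without that puncture and insert the puncture into a triangle. For the sphere with three punctures, where $G\neq SL_2$, use instead a reduced word in which the given letter occurs twice.

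Choose a triangulation with an edge $\rho$ that joins different punctures $p$ and $q$, and choose a realization. Let $g$ and $g'$ be the representatives $g_v$ at the two ends of one lift of $\rho$, and put $h=g'^{-1}g$.

Let $u,v\in W$. We apply Lemma~\ref{lem:reflect} repeatedly at $p$ and at $q$, using Lemma~\ref{lem:realize} to pass between fans, and then return to the chosen triangulation. In this way we obtain a triangulated seed with a realization whose flags at the ends of the lifted edge are $g\bar vU$ and $g'\overline{uw_0}U$. By Theorem~\ref{thm:flags}(2), its cluster variable of level $i$ on $\rho$ has valuation
\[
m_i(u,v)=\nu\bigl(\Delta_{u\omega_i,v\omega_i}(h)\bigr).
\]
In particular $m_i(u,v)\geq0$. Identity \eqref{eq:FZ} gives \eqref{eq:ineq}. By Lemma~\ref{lem:min}, in one of these seeds all variables on $\rho$ have valuation $0$.

Freeze them. The remaining quiver is that of $\Sigma$ cut along $\rho$, a surface with two boundary segments and empty ears. The local system and the flags at the other punctures have not changed. So by \eqref{eq:monodromy} their monomials $Y^\alpha$ have not changed, and $\nu$ is regular for the cut surface. Theorem~\ref{thm:boundary} shows that $\nu$ is resolved.
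\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With principal coefficients the $\hy_k$ of any seed are algebraically independent, so $\D\neq0$. Let $\nu$ be admissible with $\nu(\D)=0$. Each factor of $\D$ has nonnegative valuation, so $\nu(1-Y_p^\alpha)=0$ for all $p$ and all positive roots $\alpha$. Since $Y_p^\alpha$ is a frozen monomial, the same holds for negative roots. Then $\nu$ is resolved by Theorem~\ref{thm:boundary} if $\Sigma$ has boundary, and by Theorem~\ref{thm:closed} if $\Sigma$ is closed. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\end{document}
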